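\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title[Immersed straightenings and projective structures]{Immersed straightenings\\ and convex projective structures\\ on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A straightening is immersed if almost all of its top-dimensional simplices are immersions. By a theorem of Bucher, the Euler characteristic of a closed manifold with an immersed straightening is bounded in terms of its simplicial volume. Bucher, Francaviglia and Rago applied this to convex projective manifolds. They suggested that every aspherical manifold might admit an immersed straightening, which would answer a question of Gromov, and they asked whether barycenter methods produce one, at least in negative curvature.

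We determine up to homeomorphism the manifolds to which this method applies: a closed oriented manifold of dimension at least three with an immersed straightening is homeomorphic to a convex real projective manifold. Both questions therefore have a negative answer. For example, closed complex hyperbolic surfaces admit no immersed straightening, and in every dimension at least four neither do certain manifolds with curvature arbitrarily close to $-1$.

The proof recovers a projective developing map from the orientations of the straight simplices.
\end{abstract}

\maketitle

\section{Introduction}

To straighten a singular simplex is to replace it by a preferred simplex which only depends on the vertices of a lift to the universal covering. The procedure goes back to the computation of the simplicial volume $\|M\|$ of hyperbolic manifolds by Gromov and Thurston \cite{Thurston,Gromov}. Versions of it based on the barycenter method of Besson, Courtois and Gallot \cite{BCG} were later applied to locally symmetric spaces of higher rank \cite{LS}. A recent account of the known constructions is given in \cite[Section 3]{BF}.

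Gromov asked whether a closed aspherical manifold with $\|M\|=0$ must have vanishing Euler characteristic \cite[p.~232]{Gromov2}. Kim and Wan proved this for non-positively curved $4$-manifolds \cite{KW}. In \cite{BFR}, Bucher, Francaviglia and Rago prove it for every manifold whose straight simplices can be chosen to be generically immersed, and they propose to attack the general case by constructing such simplices on all aspherical manifolds. We do not decide Gromov's question here. We solve the existence problem raised in \cite{BFR}, by showing that up to homeomorphism the projective examples are the only ones.

\subsection{Immersed straightenings}
Throughout the paper $M$ is a closed connected oriented smooth manifold of dimension $d\geq 3$. We denote by $X$ its universal covering and by $\Gamma$ the group of deck transformations.

A singular simplex $\Delta^k\to X$ \emph{has smooth image} if it becomes smooth up to the boundary after precomposition with a homeomorphism of $\Delta^k$ that preserves every face. The resulting map is a \emph{smooth reparametrisation} of the simplex. The simplex is \emph{immersed} if this map can be taken to be an immersion. A smooth reparametrisation of an immersed simplex is always understood to be an immersion, as it is in the definition of signs and angles in \cite{BFR}. An immersed $d$-simplex has a \emph{sign} $\pm1$, according to whether it preserves or reverses the orientation.

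\begin{defn}\label{str:def}
An \emph{immersed straightening} on $M$ assigns to every tuple $S=(x_0,\ldots,x_k)$ of points of $X$ a singular simplex $[S]=[x_0,\ldots,x_k]$ in $X$, subject to the following conditions.
\begin{enumerate}
\item The simplex $[S]$ has smooth image, its vertices are $x_0,\ldots,x_k$, and its $i$-th face is $[x_0,\ldots,\widehat{x}_i,\ldots,x_k]$.
\item We have $[\gamma S]=\gamma\circ[S]$ for every $\gamma\in\Gamma$.
\item If $k\leq d$, then $[S]$ is immersed for almost every $S\in X^{k+1}$.
\item If $S_n\to S$, then suitable smooth reparametrisations of the $[S_n]$ converge in the $C^1$ topology to a smooth reparametrisation of $[S]$.
\item The map which replaces a singular simplex by the straight simplex with the same vertices is homotopic to the identity, through homotopies that are compatible with faces.
\end{enumerate}
\end{defn}

The definition in \cite[Definition 2.6]{BFR} has further requirements, notably a rank condition in degrees $k>d$ and an orientation condition for small simplices. We never use them, so our obstructions apply to the original notion as well.

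\begin{teo}[Bucher, {\cite[Theorem 1.5]{BFR}}]\label{bucher:teo}
If $M$ admits an immersed straightening in the sense of \cite{BFR}, then $|\chi(M)|\leq \frac{d+2}{4}\,\|M\|$.
\end{teo}

\subsection{Convex projective manifolds}
Let $\Sph^d$ be the sphere of rays in $\R^{d+1}$. An open set $\Omega\subseteq\Sph^d$ is \emph{convex} if it lies in an open hemisphere and is convex in the corresponding affine chart. We do not require it to be bounded in any chart. An oriented \emph{convex projective manifold} is the quotient of such a set by a subgroup of $\SL(d+1,\R)$ acting on it freely and properly discontinuously.

Closed convex projective manifolds carry immersed straightenings. Indeed, a partition of unity provides a smooth equivariant map $s\colon\Omega\to\R^{d+1}\setminus\{0\}$ which picks a vector on every ray. One defines $[x_0,\ldots,x_k](t)$ to be the ray through $\sum_i t_i s(x_i)$. This simplex depends smoothly on its vertices and is immersed when the $s(x_i)$ are linearly independent. The homotopies in (5) are given by linear interpolation. This is the straightening used in \cite{BFR} for properly convex domains.

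\subsection{Immersed straightenings versus projective structures}
Our main result is the converse. It is proved in Subsection~\ref{main:sub}.

\begin{teo}\label{main:teo}
Let $M$ be a closed connected oriented smooth manifold of dimension $d\geq3$. If $M$ admits an immersed straightening, then $M$ is homeomorphic to a convex projective manifold.
\end{teo}

The closest earlier result that we know of is the observation in \cite{BFR} that, in dimension at least $3$ and outside constant curvature, a straightening whose edges are Riemannian geodesics is not immersed. That rules out a particular choice of edges, and it does not exclude any aspherical manifold. In Theorem~\ref{main:teo} no metric is given and the edges are arbitrary. They may be singular for a null set of endpoints, and the simplices need not be embedded, symmetric in their vertices, or differentiable as functions of them.

\subsection{Negatively curved manifolds}
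It is asked in the introduction of \cite{BFR} whether some barycenter method produces immersed straightenings, and it is pointed out there that this is unknown even in negative curvature. The next statement, proved in Section~\ref{examples:sec}, shows that in general no method does.

\begin{cor}\label{examples:cor}
If $M$ admits an immersed straightening, then $\pi_1(M)$ embeds in $\SL(d+1,\R)$, and the rational Pontryagin classes $p_i(M)$, $i\geq1$, vanish. In particular, there is no immersed straightening on the following closed oriented manifolds:
\begin{enumerate}
\item the complex, quaternionic and Cayley hyperbolic manifolds of non-constant curvature;
\item for every $d\geq4$ and $\delta>0$, some Riemannian $d$-manifolds with sectional curvature in $[-1-\delta,-1]$;
\item some aspherical $3$-manifolds.
\end{enumerate}
\end{cor}

\subsection{The developing map}
We deduce Theorem~\ref{main:teo} from a description of the signs of straight simplices, which is proved in Subsection~\ref{dev:sub}. Observe that the sign of the determinant of $d+1$ rays in $\R^{d+1}$ is well defined.

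\begin{teo}\label{dev:teo}
Suppose that $M$ is endowed with an immersed straightening. Then there exist a homomorphism $\rho\colon\Gamma\to\SL(d+1,\R)$ and a continuous $\rho$-equivariant map $P\colon X\to\Sph^d$ such that, for almost every $(x_0,\ldots,x_d)\in X^{d+1}$, the sign of $[x_0,\ldots,x_d]$ is
$$\sgn\det\bigl(P(x_0),\ldots,P(x_d)\bigr).$$
\end{teo}

The sign of an immersed simplex can be computed in the tangent space at any of its vertices. Hence the configurations of edge directions at different points of $X$ constrain one another. We first show that edge directions fill open sets. The constraints then become a functional equation whose solutions are projective. This step needs four vertices, which is why we assume $d\geq3$.

The underlying principle is classical: an incidence geometry of large enough dimension which is projective at each point tends to embed in a projective space (see \cite{Kantor}). In the language of \cite{OM}, our signs form a chirotope whose contractions are realizable. The functional equation is of the kind studied in web geometry \cite{BB}, and Lemma~\ref{twoviews:lem} is a form of projective reconstruction from two views \cite{HZ}. No result from these theories is assumed below.

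\section{The multiplicity cocycle}\label{cocycle:sec}

From here to the end of Section~\ref{domain:sec} we fix an immersed straightening on $M$. We also fix a $\Gamma$-invariant Riemannian metric on $X$, with volume form $\vol$. A \emph{ball} in $X$ is a closed coordinate ball. For non-zero vectors we write $a\sim b$ if $a$ is a positive multiple of $b$.

\subsection{Regular and generic tuples}
A finite tuple of points of $X$ is \emph{regular} if its entries are distinct and any at most $d+1$ of them, in any order, span an immersed simplex. By conditions (3) and (4), the regular tuples of a given length form an open set of full measure.

A regular tuple $T$ is \emph{generic} if, for every $m$, the tuple $(T,y_1,\ldots,y_m)$ is regular for almost every $(y_1,\ldots,y_m)$. By Fubini's Theorem almost every tuple is generic, and if $T$ is generic then so is $(T,y_1,\ldots,y_m)$ for almost every $(y_1,\ldots,y_m)$. Subtuples, permutations and $\Gamma$-translates of generic tuples are generic.

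\subsection{Signs}
If $[x,y]$ is immersed, let $v(x,y)\in T_xX$ be its unit tangent vector at $x$. It does not depend on the reparametrisation, and by (4) it is continuous in $(x,y)$. Let $\eps(S)$ denote the sign of $[S]$ for a regular tuple $S=(x_0,\ldots,x_d)$. The Jacobian of an immersion of $\Delta^d$ has constant sign. Evaluating it at the first vertex gives
\begin{equation}\label{sign:eq}
\eps(x_0,\ldots,x_d)=\sgn\det\bigl(v(x_0,x_1),\ldots,v(x_0,x_d)\bigr).
\end{equation}
So $\eps$ is alternating in $x_1,\ldots,x_d$. The same computation at the last vertex, with the final tangent vectors of the edges $[x_i,x_d]$, shows that it is alternating in $x_0,\ldots,x_{d-1}$. Therefore $\eps$ is alternating in all its variables.

\subsection{Multiplicities}
For any $S\in X^{d+1}$, take a smooth reparametrisation $\sigma$ of $[S]$ and define a signed measure $D(S)$ on $X$ by
$$\int_X\varphi\,dD(S)=\int_{\Delta^d}\sigma^*(\varphi\,\vol),\qquad \varphi\in C_c^\infty(X).$$
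By the area formula, the density of $D(S)$ is the topological degree of $\sigma$, so $D(S)$ does not depend on the reparametrisation. By (4), the map $S\mapsto D(S)$ is weakly continuous. Since $\varphi\,\vol$ is closed, Stokes' Theorem gives
\begin{equation}\label{cocycle:eq}
\sum_{i=0}^{d+1}(-1)^iD(x_0,\ldots,\widehat{x}_i,\ldots,x_{d+1})=0 .
\end{equation}
If $S$ is regular, then
$$D(S)=\eps(S)\,N_S\,\vol,$$
where $N_S(w)$ is the number of preimages of $w$ under $[S]$. In this case the support of $D(S)$ is the image $|S|$ of $[S]$.

\begin{lemma}\label{zero:lem}
If $S\in X^{d+1}$ is a limit of regular tuples of sign $+1$ and also a limit of regular tuples of sign $-1$, then $D(S)=0$. Moreover, $D$ is alternating.
\end{lemma}
\begin{proof}
In the first statement, $D(S)$ is both non-negative and non-positive by weak continuity. This applies to every tuple with two equal entries, because in an approximating sequence we may exchange the two corresponding points. Now apply \eqref{cocycle:eq} to $(x_0,\ldots,x_i,x_{i+1},x_i,x_{i+2},\ldots,x_d)$. All terms but two contain $x_i$ twice, and the remaining two show that $D$ changes sign when $x_i$ and $x_{i+1}$ are exchanged.
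\end{proof}

The multiplicity function of an immersed simplex determines its vertices. This rests on the fact that a pointed cone is not a linear combination of cones containing lines, which is familiar from the work of Lawrence and of Pukhlikov and Khovanskii \cite{Lawrence,PK}.

\begin{lemma}\label{vertices:lem}
If $S,S'\in X^{d+1}$ are regular and $D(S)=D(S')$, then $S$ and $S'$ have the same set of entries.
\end{lemma}
\begin{proof}
Let $y\in X$, choose a chart centred at $y$, and let $\sigma$ be a smooth reparametrisation of $[S]$. The set $\sigma^{-1}(y)$ is finite, and $\sigma$ extends to a diffeomorphism near each of its points. Therefore, as $t\to0^+$, the functions $z\mapsto N_S(tz)$ converge in $L^1_{\rm loc}(\R^d)$ to
$$\sum_{p\in\sigma^{-1}(y)}\mathbf{1}_{C_p},$$
where $C_p$ is the image under $d\sigma_p$ of the tangent cone of $\Delta^d$ at $p$. If $p$ is a vertex of $\Delta^d$, then $C_p$ is a simplicial cone. Otherwise it is invariant under the translations along some line.

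Suppose that $y$ is an entry of $S$ but not of $S'$. It occurs only once in $S$, and $N_S=N_{S'}$ almost everywhere. So we obtain an almost everywhere identity
$$\mathbf{1}_C=\sum_{k=1}^m\pm\mathbf{1}_{C_k},$$
where $C$ is a simplicial cone and $C_k$ is invariant under the translation $\tau_k$ by a vector $w_k\neq0$. The operator $\prod_k(\tau_k-1)$ kills the right-hand side, so it kills $\mathbf{1}_C$. Choose a linear form $\lambda$ which is positive on $C\setminus\{0\}$ and non-zero on every $w_k$. Integrating against $e^{-\lambda}$ gives
$$\prod_{k=1}^m\bigl(e^{-\lambda(w_k)}-1\bigr)\cdot\int_Ce^{-\lambda}=0,$$
which is impossible.
\end{proof}

\section{Pencils}\label{pencils:sec}

Let $Z$ be a generic tuple of $d-1$ points. We think of it as a face of codimension two, and we study the facets that contain it. For $z\in Z$ consider the plane
$$\Pi_z=T_zX\big/\operatorname{span}\{v(z,z')\mid z'\in Z,\ z'\neq z\}.$$
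If $(Z,y)$ is regular, the class $\pi_z(y)\in\Pi_z$ of $v(z,y)$ is non-zero and depends continuously on $y$. Since $\eps$ is alternating, \eqref{sign:eq} allows us to orient $\Pi_z$ so that
\begin{equation}\label{pencil:eq}
\eps(Z,y,y')=\sgn\det\bigl(\pi_z(y),\pi_z(y')\bigr)
\end{equation}
whenever $(Z,y,y')$ is regular. Thus all points of $Z$ see the facets in the same cyclic order. The aim of this section is to show that they also see the same cross-ratios.

\begin{prop}\label{pencil:prop}
For every $z,z'\in Z$ there is a linear isomorphism $L\colon\Pi_z\to\Pi_{z'}$ such that $\pi_{z'}(y)\sim L\pi_z(y)$ whenever $(Z,y)$ is regular.
\end{prop}

\subsection{Frames and coordinates}
A \emph{frame} is a generic tuple $B=(x_0,\ldots,x_d)$. The set
$$U_B=\{y\in X\mid (B,y)\text{ is regular}\}$$
is open and has full measure. For $y\in U_B$ and $0\leq i\leq d$ we write
$$v(x_i,y)=\sum_{j\neq i}\alpha^i_j(y)\,v(x_i,x_j).$$
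By Cramer's rule and \eqref{sign:eq}, the sign of $\alpha^i_j(y)$ is
$$s_j(y)=\eps(B)\,\eps(x_0,\ldots,x_{j-1},y,x_{j+1},\ldots,x_d).$$
This sign is non-zero, locally constant, and independent of $i$. For distinct indices $i,j,k$ we define a continuous function on $U_B$ by
$$r^i_{jk}=\alpha^i_j/\alpha^i_k .$$
Let $Z_{jk}$ be obtained from $B$ by deleting $x_j$ and $x_k$. For this tuple we have $\pi_{x_i}(y)=\alpha^i_j(y)\pi_{x_i}(x_j)+\alpha^i_k(y)\pi_{x_i}(x_k)$. So if $y,y'\in U_B$ satisfy $s_k(y)=s_k(y')$ and $(Z_{jk},y,y')$ is regular, then \eqref{pencil:eq} reads
\begin{equation}\label{order:eq}
\eps(Z_{jk},y,y')=\eps(Z_{jk},x_j,x_k)\cdot\sgn\bigl(r^i_{jk}(y)-r^i_{jk}(y')\bigr).
\end{equation}
In particular, $r^i_{jk}$ is not constant on any non-empty open set.

\begin{lemma}\label{monotone:lem}
Let $K\subseteq U_B$ be a ball and let $i,i'\notin\{j,k\}$. Then $r^{i'}_{jk}=h\circ r^i_{jk}$ on $K$, for an increasing homeomorphism $h$ between intervals.
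\end{lemma}
\begin{proof}
Put $f=r^i_{jk}$ and $g=r^{i'}_{jk}$. By \eqref{order:eq} and continuity,
$$\bigl(f(y)-f(y')\bigr)\bigl(g(y)-g(y')\bigr)\geq0\qquad\text{for all }y,y'\in K.$$
Suppose that $f(y)=f(y')$ and $g(y)<g(y')$. As $K$ is connected, the points $w$ in its interior with $g(y)<g(w)<g(y')$ form a non-empty open set. On this set $f(y)\leq f(w)\leq f(y')$, so $f$ is constant there, a contradiction. The same holds with $f$ and $g$ exchanged. Hence $f(y)\mapsto g(y)$ is an increasing bijection between the intervals $f(K)$ and $g(K)$.
\end{proof}

\subsection{Coordinates fill open sets}
Nothing so far prevents the edge directions at a point from lying on a curve. We now exclude this. For $1\leq j\leq d$ choose an index $i(j)\notin\{0,j\}$, and set
$$\theta_j=r^{i(j)}_{j0},\qquad \Theta=(\theta_1,\ldots,\theta_d)\colon U_B\to\R^d.$$
We use the following theorem of Bonk and Kleiner.

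\begin{teo}[{\cite[Theorem 3.4]{BK}}]\label{BK:teo}
Let $K$ be a compact metric space whose non-empty open subsets all have topological dimension at least $d$. Let $f\colon K\to\R^d$ be a continuous map whose fibres have uniformly bounded cardinality. Then there is an open set $V\subseteq\R^d$, contained and dense in $f(K)$, such that $f^{-1}(V)$ is dense in $K$ and $f\colon f^{-1}(V)\to V$ is a covering.
\end{teo}

\begin{lemma}\label{injective:lem}
The following hold.
\begin{enumerate}
\item Every ball in $U_B$ contains a ball on which $\Theta$ is injective. In particular, its image under $\Theta$ has non-empty interior.
\item There is a dense set $G\subseteq U_B$ with the following property: if $y\in G$ and $y'\in U_B$ satisfy $s_0(y)=s_0(y')$ and $\Theta(y)=\Theta(y')$, then $y=y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y,y'\in U_B$ satisfy $s_0(y)=s_0(y')$ and $\Theta(y)=\Theta(y')$. Assume that
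\begin{itemize}
\item[($*$)] for every $j$, the function $(w,w')\mapsto\theta_j(w)-\theta_j(w')$ takes both signs in every neighbourhood of $(y,y')$.
\end{itemize}
We claim that $y=y'$. The pairs $(w,w')$ with $(Z_{j0},w,w')$ regular are dense, so \eqref{order:eq} and Lemma~\ref{zero:lem} give $D(Z_{j0},y,y')=0$ for every $j$. Applying \eqref{cocycle:eq} to $(x_1,\ldots,x_d,y,y')$ we get
$$D(x_1,\ldots,x_d,y)=D(x_1,\ldots,x_d,y'),$$
and the claim follows from Lemma~\ref{vertices:lem}.

To prove (1), label each point $y$ of a ball $K\subseteq U_B$ by the set of those $j$ for which $\theta_j$ has a local maximum at $y$. If $j$ is not in the label, then $\theta_j$ takes values larger than $\theta_j(y)$ arbitrarily close to $y$. If $j$ is in the label, then $\theta_j$ takes smaller values arbitrarily close to $y$, because it is nowhere locally constant. So two points of $K$ with the same label and the same image under $\Theta$ satisfy ($*$): move one of them and keep the other fixed. Hence the fibres of $\Theta|_K$ have at most $2^d$ points. Now (1) follows from Theorem~\ref{BK:teo} and invariance of domain.

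For (2), let $G$ be the set of points at which no $\theta_j$ has a local extremum. Condition ($*$) is automatic for $y\in G$. A real function on a second countable space has only countably many local extreme values, and the level sets of $\theta_j$ are closed and nowhere dense in $U_B$. So $G$ is dense by Baire's Theorem.
\end{proof}

\subsection{A functional equation}

\begin{lemma}\label{power:lem}
Every ball $K\subseteq U_B$ contains a non-empty connected open set on which
$$|r^0_{12}|=C\,|r^3_{12}|^{\kappa}$$
for some constants $C,\kappa>0$.
\end{lemma}
\begin{proof}
Put $\ell^i_{jk}=\log|r^i_{jk}|$. By definition,
$$\ell^0_{12}+\ell^0_{23}+\ell^0_{31}=0,\qquad\qquad \ell^i_{jk}=\ell^i_{j0}-\ell^i_{k0}\quad\text{if }\{i,j,k\}=\{1,2,3\}.$$
By Lemma~\ref{monotone:lem}, on $K$ we can write
$$\ell^0_{12}=\varphi_3(\ell^3_{12}),\qquad \ell^0_{23}=\varphi_1(\ell^1_{23}),\qquad \ell^0_{31}=\varphi_2(\ell^2_{31}),\qquad \ell^i_{j0}=A_{ij}(\theta_j).$$
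Here the $\varphi_i$ are continuous and strictly increasing, and the $A_{ij}$ are continuous and strictly monotone. By Lemma~\ref{injective:lem}, the values of $(\theta_1,\theta_2,\theta_3)$ on $K$ contain a product $I_1\times I_2\times I_3$ of open intervals. For $(u_1,u_2,u_3)$ in this product we have
\begin{multline*}
\varphi_3\bigl(A_{31}(u_1)-A_{32}(u_2)\bigr)+\varphi_1\bigl(A_{12}(u_2)-A_{13}(u_3)\bigr)\\
+\varphi_2\bigl(A_{23}(u_3)-A_{21}(u_1)\bigr)=0 .
\end{multline*}
Fix $u_3$, and take $a=A_{31}(u_1)$ and $b=A_{32}(u_2)$ as new variables. The identity becomes Pexider's equation
$$\varphi_3(a-b)=F_1(a)+F_2(b)$$
on an open rectangle, with $F_1$ and $F_2$ continuous. Applying $\partial_a\partial_b$ in the sense of distributions shows that $\varphi_3$ is affine on the open interval $J=A_{31}(I_1)-A_{32}(I_2)$. Its slope $\kappa$ is positive. Since $J\subseteq\ell^3_{12}(K)$, we may take any component of $\{y\in\operatorname{int}K\mid\ell^3_{12}(y)\in J\}$.
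\end{proof}

\subsection{Proof of Proposition~\ref{pencil:prop}}
Let $\overline{\pi}_z(y)$ be the point of the projective line $\mathbb{P}(\Pi_z)$ determined by $\pi_z(y)$, and similarly for $z'\neq z$. Choose $x_1,x_2$ so that $(Z,x_1,x_2)$ is generic. Arrange these points into a frame $B$ with $x_0=z'$ and $x_3=z$. There is a projective coordinate $t$ on $\mathbb{P}(\Pi_z)$ such that $r^3_{12}=t\circ\overline{\pi}_z$, and in which $\overline{\pi}_z(x_1)=\infty$ and $\overline{\pi}_z(x_2)=0$. In the same way, $r^0_{12}$ corresponds to a coordinate on $\mathbb{P}(\Pi_{z'})$. Recall that $r^0_{12}$ and $r^3_{12}$ have the same sign. So by Lemma~\ref{power:lem} there is a connected open set $W$ on which $\overline{\pi}_{z'}=h\circ\overline{\pi}_z$, where
$$h(t)=C\sgn(t)\,|t|^\kappa .$$

Now take any $x_1',x_2'$ such that $(Z,x_1,x_2,x_1',x_2')$ is generic. Let $B'$ be obtained from $B$ by replacing $x_1,x_2$ with $x_1',x_2'$, and apply Lemma~\ref{power:lem} to a ball in $W\cap U_{B'}$. On a subarc of its domain, and in the coordinates attached to $B'$, the same map $h$ is given by $t'\mapsto C'\sgn(t')|t'|^{\kappa'}$.

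The Schwarzian derivative of $h$ is a quadratic differential which does not depend on the choice of projective coordinates. Computing it in both systems gives
$$(1-\kappa^2)\,\frac{dt^2}{2t^2}=(1-\kappa'^2)\,\frac{dt'^2}{2t'^2}.$$
This holds on an arc, hence as an identity of rational differentials on $\mathbb{P}(\Pi_z)$. Unless $\kappa'=1$, the right-hand side has a pole at $\overline{\pi}_z(x_1')$. By \eqref{pencil:eq} this point is different from $\overline{\pi}_z(x_1)$ and $\overline{\pi}_z(x_2)$, which are the only possible poles of the left-hand side. Therefore $\kappa'=1$, and then $\kappa=1$.

It follows that $h$ extends to a projective isomorphism $H\colon\mathbb{P}(\Pi_z)\to\mathbb{P}(\Pi_{z'})$, which does not depend on $x_1',x_2'$. In the second system of coordinates $H$ is $t'\mapsto C't'$, so
$$H(\overline{\pi}_z(x_1'))=\overline{\pi}_{z'}(x_1').$$
Almost every point of $X$ can be taken as $x_1'$. Let $L$ be a linear lift of $H$. By continuity we have $\pi_{z'}(y)=\lambda(y)L\pi_z(y)$ whenever $(Z,y)$ is regular, with $\lambda$ continuous and nowhere zero. By \eqref{pencil:eq}, the product $\lambda(y)\lambda(y')\det L$ is positive for almost all pairs $(y,y')$, hence for all of them. So $\lambda$ has constant sign, and we conclude by replacing $L$ with $-L$ if necessary.\qed

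\section{The developing map}\label{dev:sec}

\subsection{Homogeneous coordinates}
Let $e_0,\ldots,e_d$ be the standard basis of $\R^{d+1}$. We often identify a ray with any non-zero vector on it.

\begin{lemma}\label{PB:lem}
For every frame $B=(x_0,\ldots,x_d)$ there exist a continuous map $P_B\colon U_B\to\Sph^d$ and linear maps $L_i\colon\R^{d+1}\to T_{x_i}X$, $0\leq i\leq d$, such that
$$L_ie_i=0,\qquad L_ie_j\sim v(x_i,x_j)\ \ (j\neq i),\qquad L_iP_B(y)\sim v(x_i,y)\ \ (y\in U_B).$$
Moreover, $P_B$ has the same fibres as the map $(s_0,\Theta)$.
\end{lemma}
\begin{proof}
Let $i,i',j,k$ be distinct, and apply Proposition~\ref{pencil:prop} to the points $x_i,x_{i'}$ of $Z_{jk}$. In the bases given by $x_j$ and $x_k$, the isomorphism $L$ is diagonal with positive entries. Hence $r^{i'}_{jk}$ is a positive constant multiple of $r^i_{jk}$ on the whole of $U_B$.

Fix $y_*\in U_B$ and put $\beta^i_j=\alpha^i_j/|\alpha^i_j(y_*)|$. Then $q_{jk}=\beta^i_j/\beta^i_k$ does not depend on $i$, as one sees by evaluating at $y_*$. Since $d\geq3$, any three indices miss a fourth, so $q_{jk}q_{kl}=q_{jl}$. Therefore there is a unique ray $P_B(y)=(p_0,\ldots,p_d)$ with
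$$p_j/p_k=q_{jk}(y),\qquad \sgn p_j=s_j(y).$$
For every $i$ we have $(p_j)_{j\neq i}\sim(\beta^i_j(y))_{j\neq i}$. So it suffices to set $L_ie_i=0$ and $L_ie_j=|\alpha^i_j(y_*)|\,v(x_i,x_j)$. The last statement holds because $\theta_j$ is a positive constant multiple of $p_j/p_0$.
\end{proof}

\begin{lemma}\label{twoviews:lem}
For any two frames $B,B'$ there is $A\in\GL(d+1,\R)$ such that $P_{B'}=AP_B$ on $U_B\cap U_{B'}$. If $B'=(x_0,\ldots,x_{d-1},x)$ with $x\in U_B$, then we may also arrange that $AP_B(x)\sim e_d$.
\end{lemma}
\begin{proof}
Suppose first that the frames have two points in common. Permuting a frame only permutes the coordinates, so we may assume that these points are $x_0$ and $x_1$. Consider the $(d-1)$-dimensional spaces
$$Q_0=T_{x_0}X/\R v(x_0,x_1),\qquad Q_1=T_{x_1}X/\R v(x_1,x_0),$$
and denote classes in them by a bar. The maps $L_0$ and $L_1$ identify both spaces with $\R^{d+1}/\operatorname{span}(e_0,e_1)$, so they define an isomorphism $\Lambda\colon Q_0\to Q_1$. The map $J=(L_0,L_1)$ is injective, and by a dimension count its image is
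$$V=\{(a,b)\in T_{x_0}X\oplus T_{x_1}X\mid\Lambda\overline a=\overline b\}.$$
Define $L_i'$, $\Lambda'$, $J'$ and $V'$ in the same way from $B'$.

For $y\in U_B\cap U_{B'}$, both $\Lambda$ and $\Lambda'$ send $\overline v(x_0,y)$ to a positive multiple of $\overline v(x_1,y)$. Choose $d$ such points $y_1,\ldots,y_d$ with $(x_0,x_1,y_1,\ldots,y_d)$ regular. Any $d-1$ of the vectors $\overline v(x_0,y_m)$ form a basis of $Q_0$, and all $d$ of them are eigenvectors of $\Lambda^{-1}\Lambda'$ with positive eigenvalues. So $\Lambda^{-1}\Lambda'$ is a positive scalar. After rescaling $L_1'$ we have $V'=V$, and we set $A=(J')^{-1}J$.

If $(x_0,x_1,y)$ is regular, then $\overline v(x_0,y)\neq0$. Hence $V$ contains at most one ray of vectors of the form
$$\bigl(\lambda\,v(x_0,y),\ \mu\,v(x_1,y)\bigr),\qquad\lambda,\mu>0.$$
For $y\in U_B\cap U_{B'}$, both $JP_B(y)$ and $J'P_{B'}(y)$ have this form, so $P_{B'}=AP_B$. In the situation of the second statement, $JP_B(x)$ and $J'e_d$ both have this form with $y=x$, so $AP_B(x)\sim e_d$.

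Finally, two arbitrary frames $B$ and $B'$ can be joined through the frames $(x_0,x_1,w_2,\ldots,w_d)$ and $(x_0',x_1',w_2,\ldots,w_d)$, for almost every choice of the $w_i$. These two have at least $d-1\geq2$ points in common.
\end{proof}

We now fix a frame $B$ and write $U=U_B$ and $P=P_B$.

\begin{prop}\label{chirotope:prop}
After composing $P$ with a linear reflection if necessary, we have
\begin{equation}\label{chirotope:eq}
\eps(y_0,\ldots,y_d)=\sgn\det\bigl(P(y_0),\ldots,P(y_d)\bigr)
\end{equation}
almost everywhere. Moreover, there is a homomorphism $\rho\colon\Gamma\to\SL(d+1,\R)$ such that $P\circ\gamma=\rho(\gamma)\circ P$ on $U\cap\gamma^{-1}U$ for every $\gamma\in\Gamma$.
\end{prop}
\begin{proof}
For almost every $x$, the tuple $B'=(x_0,\ldots,x_{d-1},x)$ is a frame and $x\in U$. With the notation of Lemma~\ref{twoviews:lem}, the map $L_d'A\colon\R^{d+1}\to T_xX$ is surjective with kernel $\R P(x)$. It satisfies $L_d'AP(y)\sim v(x,y)$ for almost every $y$. So by \eqref{sign:eq} there is a sign $\eta(x)$ such that
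$$\eps(x,y_1,\ldots,y_d)=\eta(x)\,\sgn\det\bigl(P(x),P(y_1),\ldots,P(y_d)\bigr)$$
for almost every $(y_1,\ldots,y_d)$. The product of the two sides of \eqref{chirotope:eq} is measurable and symmetric, and we have just seen that almost everywhere it is a sign depending only on the first variable. Hence it is almost everywhere constant. This proves the first statement.

By equivariance of the straightening, we may take $P_{\gamma B}=P_B\circ\gamma^{-1}$. Lemma~\ref{twoviews:lem} then gives $\rho(\gamma)\in\GL(d+1,\R)$ with $P\circ\gamma=\rho(\gamma)\circ P$. Since $\gamma$ preserves $\eps$, equation \eqref{chirotope:eq} shows that $\det\rho(\gamma)>0$, and we normalize this determinant to be $1$. By \eqref{chirotope:eq}, almost every $d+2$ points have images in general position. So $\rho(\gamma)$ is uniquely determined, and $\rho$ is a homomorphism.
\end{proof}

\subsection{Straight simplices contain projective simplices}
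From now on we add two requirements to the definition of a regular tuple: its entries lie in $U$, and any $d+1$ of them satisfy \eqref{chirotope:eq}. Regular tuples still form an open set of full measure. Generic tuples are redefined accordingly. For a regular tuple $S=(y_0,\ldots,y_d)$, let $\langle S\rangle\subseteq\Sph^d$ be the open projective simplex formed by the positive combinations of $P(y_0),\ldots,P(y_d)$.

\begin{lemma}\label{contain:lem}
If $S\in X^{d+1}$ is generic, then $\{w\in U\mid P(w)\in\langle S\rangle\}\subseteq|S|$.
\end{lemma}
\begin{proof}
The left-hand side is open and $|S|$ is closed, so it suffices to consider points $w$ such that $(S,w)$ is regular. Let $S_i$ be obtained from $S$ by replacing its $i$-th entry with $w$. Since $D$ is alternating, \eqref{cocycle:eq} gives $D(S)=\sum_iD(S_i)$. Since $P(w)\in\langle S\rangle$, equation \eqref{chirotope:eq} gives $\eps(S_i)=\eps(S)$ for every $i$. So there is no cancellation in this sum, and $w\in|S_0|\subseteq|S|$.
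\end{proof}

\subsection{Proof of Theorem~\ref{dev:teo}}\label{dev:sub}
By Proposition~\ref{chirotope:prop}, it only remains to extend $P$ continuously to $X$. The extension is then equivariant by density. Since $U$ is dense and $\Sph^d$ is compact, it is enough to exclude that two sequences $y_n,y_n'\in U$ converge to the same point $y\in X$ while
$$P(y_n)\to p,\qquad P(y_n')\to p',\qquad p\neq p'.$$

By Lemmas~\ref{injective:lem} and~\ref{PB:lem}, the set $P(U)$ contains a non-empty open set $O$. Pick a point of $O$ outside the linear span of $p$ and $p'$. Through this point there is a linear hyperplane which strictly separates $p$ from $p'$, and this hyperplane is spanned by $d$ points of $O$. Perturbing preimages of these points, we find a generic tuple $T=(z_1,\ldots,z_d)$ with $P(z_i)\in O$ and
$$\det\bigl(P(z_1),\ldots,P(z_d),p\bigr)>0>\det\bigl(P(z_1),\ldots,P(z_d),p'\bigr).$$
After a small perturbation of the sequences, we may assume that all the tuples $(T,y_n)$ and $(T,y_n')$ are generic. For large $n$ they have sign $+1$ and $-1$ respectively, so $D(T,y)=0$ by Lemma~\ref{zero:lem}.

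On the other hand, the open projective simplex with vertices $P(z_1),\ldots,P(z_d),p$ meets $O$. So there is a non-empty open set $W\subseteq U$ whose image is relatively compact in this simplex. For large $n$ we have $P(W)\subseteq\langle T,y_n\rangle$, and Lemma~\ref{contain:lem} gives $D(T,y_n)\geq\mathbf{1}_W\,\vol$. Passing to the limit we get $D(T,y)\neq0$, a contradiction.\qed

\section{The invariant convex domain}\label{domain:sec}

Let $\Omega\subseteq\Sph^d$ be the set of rays in the interior of the convex cone generated by $P(X)$. It is non-empty, open and $\rho(\Gamma)$-invariant. Either it is convex or it is the whole sphere. In both cases it is connected.

\subsection{Properness}

\begin{prop}\label{proper:prop}
The map $P\colon P^{-1}(\Omega)\to\Omega$ is proper and surjective. Consequently, the action of $\Gamma$ on $\Omega$ is properly discontinuous.
\end{prop}
\begin{proof}
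Let $q\in\Omega$. Then $q$ lies in the interior of the cone spanned by finitely many rays $P(w_1),\ldots,P(w_m)$. This persists under small perturbations, so we may assume that $(w_1,\ldots,w_m)$ is generic. Let $V$ be an open neighbourhood of $q$ contained in this cone.

Suppose that $y\in P^{-1}(V)$ and that $(w_1,\ldots,w_m,y)$ is regular. Then $P(y)$ does not lie in the span of $d$ of the $P(w_a)$. By Carath\'eodory's Theorem it lies in $\langle S\rangle$ for some subtuple $S$ of length $d+1$, and Lemma~\ref{contain:lem} gives $y\in|S|$. Such points $y$ are dense in the open set $P^{-1}(V)$, so this set is contained in a finite union of compact sets $|S|$. This proves properness.

The map therefore has a degree. By Lemmas~\ref{injective:lem} and~\ref{PB:lem} there is a ball $K\subseteq U$ on which $P$ is injective. The set $O=P(\operatorname{int}K)$ is open, hence contained in $\Omega$. Let $G$ be the dense set of Lemma~\ref{injective:lem}. A point of $G\cap P^{-1}(O)$ has the same image as some point of $K$, so it lies in $K$. By density $P^{-1}(O)\subseteq K$. Hence $P\colon P^{-1}(O)\to O$ is a homeomorphism. The degree is thus $\pm1$, and the map is surjective.

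Finally, let $C\subseteq\Omega$ be compact. If $\rho(\gamma)C$ meets $C$, then by surjectivity $\gamma P^{-1}(C)$ meets the compact set $P^{-1}(C)$. This happens for finitely many $\gamma\in\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:teo}}\label{main:sub}
By condition (5) of Definition~\ref{str:def}, the identity of the integral singular complex of $X$ is homotopic to a chain map which factors through the acyclic complex of tuples of points. So $X$ is acyclic and, being simply connected, contractible. In particular $\Gamma$ is infinite and torsion-free. By Proposition~\ref{proper:prop}, the action of $\Gamma$ on $\Omega$ is then free and $\Omega\neq\Sph^d$. Hence $\rho$ is injective, and
$$N=\Omega/\rho(\Gamma)$$
is a convex projective manifold. It is aspherical with fundamental group $\Gamma$, so it is homotopy equivalent to $M$. In particular $H_d(N;\mathbb{Z})\neq0$, and $N$ is closed. We now assemble straight simplices into a homeomorphism $N\to M$.

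Orient $\Sph^d$ so that a projective simplex with vertices $q_0,\ldots,q_d$ is positively oriented when $\det(q_0,\ldots,q_d)>0$. A smooth triangulation of $N$ has arbitrarily fine subdivisions whose simplices have thickness bounded from below \cite[Section 9]{Munkres}. Take such a subdivision and lift it to $\Omega$. If it is fine enough, a first-order expansion in affine charts shows that every ordered $d$-simplex with vertices $q_0,\ldots,q_d$ has orientation $\sgn\det(q_0,\ldots,q_d)$.

Number the vertices of the triangulation of $N$. This orders the vertices of each simplex of $\Omega$ in a $\Gamma$-invariant way. Assign to every vertex $q$ of $\Omega$ a point $w(q)\in X$, equivariantly, so that $P(w(q))$ is close to $q$. This is possible by Proposition~\ref{proper:prop}. There are finitely many orbits of simplices, and the vertices of a simplex lie in distinct orbits. So by Theorem~\ref{dev:teo} we can make this choice in such a way that, for every $d$-simplex, $[w(q_0),\ldots,w(q_d)]$ is immersed with sign $\sgn\det(q_0,\ldots,q_d)$.

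Map each simplex of $\Omega$ to $X$ by composing its barycentric coordinates with the corresponding straight simplex. These maps agree on faces and are equivariant, so they induce a map $f\colon N\to M$. It induces an isomorphism of fundamental groups, so it is a homotopy equivalence and has degree $\pm1$. Its fibres are finite, and on every open $d$-simplex it is an orientation-preserving local homeomorphism. The image $E$ of the $(d-1)$-skeleton has measure zero.

Let $x\in N$, and let $K$ be a small ball around $x$ which contains no other point of $f^{-1}(f(x))$. Arbitrarily close to $f(x)$ there are points outside $E$ that have a preimage in $K$, and all their preimages count positively. So the local degree of $f$ at $x$ is at least $1$. The local degrees along a fibre add up to $\deg f=\pm1$, hence every fibre consists of exactly one point. Thus $f$ is a continuous bijection between closed manifolds, that is, a homeomorphism.\qed

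\begin{rem}
Condition (5) was used only to show that $M$ is aspherical. So for aspherical manifolds Theorem~\ref{main:teo} remains true if that condition is dropped as well.
\end{rem}

\section{Manifolds without immersed straightenings}\label{examples:sec}

We conclude with the proof of Corollary~\ref{examples:cor}.

\subsection{Two obstructions}
Suppose that $M$ admits an immersed straightening, and let $N=\Omega/\rho(\Gamma)$ be as in Subsection~\ref{main:sub}. We have seen that $\rho$ embeds $\pi_1(M)$ in $\SL(d+1,\R)$.

Let $F\to N$ be the flat bundle of rank $d+1$ associated with $\rho$, and let $\ell\subseteq F$ be the tautological line bundle. It is oriented by the rays, hence trivial, and $TN\cong\operatorname{Hom}(\ell,F/\ell)$. So $TN\oplus\R\cong F$, and the rational Pontryagin classes of $N$ vanish by Chern--Weil theory. These classes are invariant under homeomorphisms by Novikov's Theorem \cite{Novikov}, so they also vanish for $M$.

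\subsection{Examples}
The Pontryagin forms of a locally symmetric manifold of non-compact type are parallel, and at a point they agree up to sign with those of the compact dual. A non-zero parallel form on a closed manifold is not exact. Since $p_1(\mathbb{CP}^m)\neq0$ and $p_1(\mathbb{HP}^m)\neq0$ for $m\geq2$, and $p_2(\mathbb{OP}^2)\neq0$ \cite{BH}, this proves item (1).

Ontaneda proved that for every $d\geq4$ and $\delta>0$ there is a closed Riemannian $d$-manifold with sectional curvature in $[-1-\delta,-1]$ and a non-zero rational Pontryagin class \cite{Ontaneda}. Such a class remains non-zero in the orientation covering. This proves item (2).

Finally, Button constructed closed orientable aspherical graph manifolds of dimension $3$ whose fundamental groups do not embed in $\GL(4,k)$ for any field $k$ \cite{Button}. This proves item (3).\qed

\end{document}
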